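\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cq}{\chi_q}
\newcommand{\cstar}{\chi_{C^*}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\su}{sum}
\title{A short disproof of the quantum Hedetniemi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeiss refuted the quantum Hedetniemi conjecture by exhibiting graphs $G,H$ with
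\[
 \chi(G\times H)\le1538<1539=\min\{\cq(G),\cq(H)\},
\]
where the lower bounds hold in every nonzero unital $C^*$-algebra. We give a
shorter proof for the same graphs that can be checked entirely by hand. The
lower bound for $H$ reduces to one identity between projections and Bessel's
inequality. The enumerations behind the choice of $G$ are replaced by an
argument with the Golay code. The identity needs fewer hypotheses than the
calculus it replaces, and so the same proof gives a counterexample with any
number $c\ge1024$ of colors in place of $1538$. The smallest earlier value was
$1184$, obtained from a computer certificate.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Graphs are finite and simple, adjacency is denoted by $\sim$, and
$[n]=\{0,\ldots,n-1\}$. Two vertices $(x,y)$ and $(x',y')$ of the categorical
product $G\times H$ are adjacent when both $x\sim x'$ and $y\sim y'$.

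Shitov~\cite{Shitov} showed that $\chi(G\times H)$ can be smaller than
$\min\{\chi(G),\chi(H)\}$, contrary to a conjecture of Hedetniemi, and
Zhu~\cite{Zhu} found explicit examples of moderate size. For the quantum
chromatic number, the equality
\begin{equation}\label{eq:conjecture}
 \cq(G\times H)=\min\{\cq(G),\cq(H)\}
\end{equation}
was conjectured by Godsil, Roberson, \v{S}\'amal and Severini~\cite{GRSS}.
Zeiss~\cite{Zeiss} disproved it by applying Zhu's construction to a suitable
base graph and proving that neither factor has a quantum coloring with few
colors. His proof is the only one we know of. Here we simplify it.

\paragraph{Quantum colorings.}
A \emph{$k$-coloring} of a graph $X$ in a unital $C^*$-algebra assigns a
projection $P_{v,a}$ to each $v\in V(X)$ and $a\in[k]$, subject to
\begin{equation}\label{eq:relations}
 \sum_{a\in[k]}P_{v,a}=I,\qquad P_{v,a}P_{v,a'}=0\quad(a\ne a'),\qquad
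 P_{u,a}P_{v,a}=0\quad(u\sim v).
\end{equation}
The least $k$ that is possible in a matrix algebra is $\cq(X)$
\cite{CMNSW,MR}. The least $k$ that is possible in some nonzero unital
$C^*$-algebra is $\cstar(X)$ \cite{OP,HMPS}. Colors can be added by appending
zero projections, so ruling out $c$-colorings in all these algebras proves
$\cstar(X)>c$.

\paragraph{Other models.}
The commuting-operator, approximate and spatial chromatic numbers satisfy
\begin{equation}\label{eq:hierarchy}
 \cstar\le\chi_{qc}\le\chi_{qa}\le\chi_{qs}=\cq\le\chi ;
\end{equation}
see \cite[Proposition~3.13]{HMPS}, \cite[Section~1]{PSSTW} and
\cite[Corollary~3.11]{KPS}. We only work with the two ends of this chain.

\paragraph{Main results.}
The graph $F[K_t]$ has the vertices $(v,j)\in V(F)\times[t]$. Two distinct
vertices $(v,j)$ and $(v',j')$ are adjacent when $v=v'$ or $v\sim v'$. A
symmetric matrix $M$ is \emph{supported on $F$} if its nonzero off-diagonal
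entries all belong to edges of $F$. The sum of its entries is $\su(M)$.

\begin{theorem}\label{thm:main}
Let $c\ge1024$ be an integer and $t=\lfloor(c-2)/3\rfloor$. Take the graph $F$
of Section~\ref{sec:base}, put $G=F[K_t]$, and let $H=H(F,t,c)$ be as in
Section~\ref{sec:gadget}. These graphs have $1024t$ and $c+1+1024(3t+2)$
vertices, respectively, and
\begin{enumerate}[(a)]
\item $\chi(G\times H)\le c$;
\item $\cstar(G)\ge16t/5>c$ and $\cstar(H)=\chi(H)=c+1$.
\end{enumerate}
Hence
\[
 \pi(G\times H)\le c<c+1=\min\{\pi(G),\pi(H)\}
\]
for each graph parameter $\pi$ with $\cstar\le\pi\le\chi$. This includes all
parameters in \eqref{eq:hierarchy}, so \eqref{eq:conjecture} is false.
\end{theorem}

For $c=1538$ we have $t=512$, and $G$ and $H$ are the graphs of
\cite[Theorem~1]{Zeiss} (see Remark~\ref{rem:same}). Their orders are $524288$
and $1576451$, and (b) gives $\cstar(G)\ge1639$ and $\cstar(H)=\chi(H)=1539$.
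Thus this case is Zeiss's main theorem in full. We deduce
Theorem~\ref{thm:main} from a statement about general base graphs, whose case
$p=2t$, $c=3t+2$ is \cite[Theorem~2]{Zeiss}.

\begin{theorem}\label{thm:general}
Let $F$ be a graph on $[p]$ without closed walks of length three or five. Let
$t\ge1$ and $c$ be integers such that
\begin{equation}\label{eq:room}
 c\ge\max\{p,\,3t+2\},\qquad
 |\{v:\dist_F(i,v)\le2\}|\le c-t-1\quad(i\in[p]).
\end{equation}
Assume that $t\su(M)>c\tr M$ for some real positive-semidefinite matrix $M$
supported on $F$. Then $G=F[K_t]$ and $H=H(F,t,c)$ satisfy
\[
 \chi(G\times H)\le c,\qquad\cstar(G)>c,\qquad\cstar(H)=\chi(H)=c+1 .
\]
\end{theorem}

\paragraph{Overview of the proof.}
The form of the two graphs and the coloring of their product are due to
Zhu~\cite{Zhu}. The base graph, and the plan of bounding $\cstar(G)$ by the
theta number and $\cstar(H)$ by a direct argument, are due to
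Zeiss~\cite{Zeiss}. The simplifications are in the two lower bounds.

\emph{The second factor.} The obstruction to coloring $H$ passes through paths
$f\sim h\sim z$ in which $h$ has only two admissible colors. Zeiss attaches to
each vertex and each label a positive contraction, proves sum and product
rules for these operators, and propagates them along such paths
\cite[Lemma~12 and Proposition~13]{Zeiss}. We need none of these operators.
The admissible color that $h$ does \emph{not} take is described by a
projective measurement $(R_a)$. This measurement already occurs as an
auxiliary object in the proof of \cite[Lemma~12(d)]{Zeiss}. Our observation is
that multiplying the relation $R_aR_{a_0}=0$ by a projection of $z$ on the left
and a projection of $f$ on the right crosses the whole path in one step.

Zeiss's product rule also requires the lists of $f$ and $h$ to share exactly
one label. Our identity has no such requirement. We may therefore let $f$ use
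all the labels, which is what lowers $c$ to $1024$.

\emph{The first factor.} In \cite[Lemma~8]{Zeiss} the properties of $F$ are
derived from two enumerations, of the order of $10^4$ tuples each. Zeiss
remarks, on the basis of a further computation and the uniqueness of the Golay
code, that $F$ is the known coset graph of the truncated Golay code
\cite{BCN}, but he does not use this \cite[Remark~11]{Zeiss}. We make the
identification visible in one table and read off both properties from the
weights of the code.

\paragraph{Outline.}
Sections~\ref{sec:theta} and~\ref{sec:base} deal with $G$,
Section~\ref{sec:gadget} with $H$, and Section~\ref{sec:product} with
$G\times H$. The theorems are assembled in Section~\ref{sec:proofs}. All
lemmas are proved in full, including the known ones.

\section{The theta bound in a \texorpdfstring{$C^*$}{C*}-algebra}\label{sec:theta}

By the Gelfand--Naimark theorem we may assume throughout that the projections
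act on a Hilbert space $\cH\ne0$ and that $I$ is the identity operator. A sum of
pairwise orthogonal projections is a projection. Also, projections $P_a$ with
$\sum_aP_a=I$ are pairwise orthogonal: if $P_{a_0}\xi=\xi$, then
$\|\xi\|^2=\sum_a\|P_a\xi\|^2$ forces $P_a\xi=0$ for $a\ne a_0$.

The next lemma is Lov\'asz's theta bound~\cite{Lovasz}, extended to quantum
colorings in \cite{MR,OP}, in the form of \cite[Corollary~6]{Zeiss}.

\begin{lemma}\label{lem:psd}
If $M$ is real, positive semidefinite and supported on a graph $F$, then
$t\su(M)\le\cstar(F[K_t])\tr M$.
\end{lemma}
\begin{proof}
Take a $k$-coloring of $F[K_t]$ and a unit vector $\xi\in\cH$. The operators
$T_{u,a}=\sum_{j\in[t]}P_{(u,j),a}$ are projections with $\sum_aT_{u,a}=tI$,
and $T_{u,a}T_{v,a}=0$ for $u\sim v$. So the vectors
$y_u=(T_{u,a}\xi)_{a\in[k]}$ and $w=(\xi,\ldots,\xi)$ in $\cH^k$ satisfy
\[
 \langle w,w\rangle=k,\qquad\langle y_u,y_u\rangle=\langle y_u,w\rangle=t,
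 \qquad\langle y_u,y_v\rangle=0\quad(u\sim v).
\]
Since $M$ is positive semidefinite,
\[
 0\le\sum_{u,v}M_{uv}\Bigl\langle y_u-\frac tkw,\;y_v-\frac tkw\Bigr\rangle
 =\sum_{u,v}M_{uv}\Bigl(\langle y_u,y_v\rangle-\frac{t^2}k\Bigr)
 =t\tr M-\frac{t^2}k\su(M).\qedhere
\]
\end{proof}

\section{The base graph}\label{sec:base}

Let $D=\{1,3,4,5,9\}$ be the set of nonzero squares modulo $11$. Let $B$ be the
$12\times12$ matrix over $\F_2$, with rows and columns indexed by
$\mathbb Z_{11}\cup\{\infty\}$, whose zeros are at $(\infty,\infty)$ and at the
positions $(m,n)\in\mathbb Z_{11}^2$ with $n-m\in D$. It is displayed in
Table~\ref{tab:B}.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|cccccccccccc|r}
column&0&1&2&3&4&5&6&7&8&9&10&$\infty$&\\
place value&--&64&4&8&128&16&256&32&512&2&--&1&$\sigma(\text{row})$\\
\hline
0&1&0&1&0&0&0&1&1&1&0&1&1&805\\
1&1&1&0&1&0&0&0&1&1&1&0&1&619\\
2&0&1&1&0&1&0&0&0&1&1&1&1&711\\
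3&1&0&1&1&0&1&0&0&0&1&1&1&31\\
4&1&1&0&1&1&0&1&0&0&0&1&1&457\\
5&1&1&1&0&1&1&0&1&0&0&0&1&245\\
6&0&1&1&1&0&1&1&0&1&0&0&1&861\\
7&0&0&1&1&1&0&1&1&0&1&0&1&431\\
8&0&0&0&1&1&1&0&1&1&0&1&1&697\\
9&1&0&0&0&1&1&1&0&1&1&0&1&915\\
10&0&1&0&0&0&1&1&1&0&1&1&1&371\\
$\infty$&1&1&1&1&1&1&1&1&1&1&1&0&1022
\end{tabular}
\caption{The matrix $B$ and the map $\sigma$.}\label{tab:B}
\end{table}

Let $\widehat S\subseteq\F_2^{12}$ consist of the twelve rows of $B$ and the
twelve unit vectors. Let $\sigma\colon\F_2^{12}\to\F_2^{10}$ delete the
coordinates $0$ and $10$. We identify $\F_2^{10}$ with $[1024]$ by reading the
remaining coordinates as binary digits, with the place values in the table.
Then $\ker\sigma$ is spanned by two of the unit vectors, and $\sigma$ maps the
other $22$ members of $\widehat S$ bijectively onto
\[
 S=\{1,2,4,\ldots,512\}\cup\{31,245,371,431,457,619,697,711,805,861,915,1022\}.
\]
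The base graph $F$ has vertex set $\F_2^{10}$, with $u\sim v$ when $u+v\in S$.
It is $22$-regular, and $S$ is exactly the set used in \cite[Section~3]{Zeiss}.
The place values matter only for this comparison.

The code $\cC=\{(x,xB):x\in\F_2^{12}\}$ is the extended binary Golay code. We
recall the textbook argument for its weights \cite[Chapter~2]{MS}.

\begin{lemma}\label{lem:golay}
We have $\cC=\{(yB^\T,y):y\in\F_2^{12}\}$, and every nonzero word of $\cC$ has
weight $8$, $12$, $16$ or $24$.
\end{lemma}
\begin{proof}
Each nonzero residue is a difference of elements of $D$ in exactly two ways,
so distinct translates of $D$ share two points. Hence the rows of $B$, which
have weight $7$ or $11$, differ pairwise in exactly six places. The same holds
for the columns, with $-D$ in place of $D$. Two rows therefore have four or six
ones in common, so $BB^\T=I$. This gives the first claim.

The rows of $(I\,|\,B)$ are mutually orthogonal and have weight $8$ or $12$, so
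all weights in $\cC$ are multiples of four. In a word of weight $4$, one half
would have weight one or two. The other half would then be a sum of one or two
rows, or columns, of $B$, and would have weight at least six. So weight $4$
does not occur. The rows of $(I\,|\,B)$ add up to the all-ones word, so weight
$20$ does not occur either.
\end{proof}

\begin{lemma}\label{lem:base}
There is no closed walk of length three or five in $F$, and all eigenvalues of
the adjacency matrix $A$ of $F$ are at least $-10$.
\end{lemma}
\begin{proof}
A subset of $\widehat S$ with indicator vector $(x,y)$ has the sum $xB+y$. This
is zero exactly when $(x,y)\in\cC$. Given a closed walk of length three or
five, cancel equal steps in pairs. What remains is a nonempty set of at most
five elements of $S$ with sum zero. Lift them to $\widehat S$. The sum of the
lifts lies in $\ker\sigma$, so adding at most two further members of
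$\widehat S$ makes it zero. This gives a nonzero word of $\cC$ of weight at
most $7$, which is impossible.

The functions $v\mapsto(-1)^{\varphi(v)}$, for linear
$\varphi\colon\F_2^{10}\to\F_2$, form an eigenbasis of $A$. The eigenvalue for
$\varphi$ is $22-2m$, where $m=|\{s\in S:\varphi(s)=1\}|$. Write
$\varphi(\sigma(u))=u\cdot y$ with $y\in\F_2^{12}$. The values of
$\varphi\circ\sigma$ on $\widehat S$ form the word $(yB^\T,y)\in\cC$, which has
weight $m$. As $m\le22$, Lemma~\ref{lem:golay} gives $m\le16$.
\end{proof}

\section{The second factor}\label{sec:gadget}

In this section and the next, $F$, $p$, $t$ and $c$ are as in
Theorem~\ref{thm:general}; the matrix $M$ is not needed. We call the elements
of $[c]$ \emph{labels}, so that every vertex of $F$ is a label. For $i\in[p]$,
condition \eqref{eq:room} allows the following choices:
\begin{itemize}
\item $\Gamma_i$ consists of the $t+1$ largest labels outside
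$\{v\in[p]:\dist_F(i,v)\le2\}$;
\item $\Lambda_i$ consists of the $2t$ smallest labels outside
$\Gamma_i\cup\{i\}$.
\end{itemize}
Split $\Lambda_i$ into its lower half $\cE_i=\{\alpha_i(j):j\in[t]\}$ and its
upper half $\cO_i=\{\beta_i(j):j\in[t]\}$. The four sets $\{i\}$, $\cE_i$,
$\cO_i$, $\Gamma_i$ are pairwise disjoint. The vertices $v$ of $H=H(F,t,c)$
and their \emph{lists} $L(v)$ are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Vertex&Range of indices&List\\
\midrule
$e_r$ (the \emph{anchors})&$r\in[c]$&$\{r\}$\\
$f$&&$[p]$\\
$h_{i,b}$&$i\in[p]$, $b\in\Gamma_i$&$\{i,b\}$\\
$z_{i,b}$&$i\in[p]$, $b\in\cO_i\cup\Gamma_i$&$\Lambda_i\cup\{b\}$\\
\bottomrule
\end{tabular}
\end{center}
There are $c+1+p(3t+2)$ of them. The edges are given by four rules:
\begin{enumerate}[label=(E\arabic*),ref=(E\arabic*),leftmargin=*]
\item\label{E:list} $v\sim e_r$ whenever $r\notin L(v)$; in particular, the
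anchors form a clique;
\item\label{E:fh} $f\sim h_{i,b}$ for $i\in[p]$, $b\in\Gamma_i$;
\item\label{E:hz} $h_{i,b}\sim z_{i,b}$ for $i\in[p]$, $b\in\Gamma_i$;
\item\label{E:clique} for each $i\in[p]$, the $2t+1$ vertices $z_{i,b}$ form a
clique $C_i$.
\end{enumerate}

\begin{remark}\label{rem:same}
If $p=2t$ and $c=3t+2$, then \eqref{eq:room} holds automatically,
$\Gamma_i=\{2t+1,\ldots,3t+1\}$ and $\Lambda_i=\{0,\ldots,2t\}\setminus\{i\}$.
In this case $H$ is Zhu's graph, called $H_t$ in \cite[Section~4]{Zeiss}. The
$t$ vertices of $C_i$ with list $\Lambda_i$ are named $\ell_{i,o}$ there.
Classical variants in which $c$ is not tied to $3t+2$ were considered by
Tardif; see \cite[Section~3]{ZhuSurvey}.
\end{remark}

\begin{proposition}\label{prop:H}
$\cstar(H)=\chi(H)=c+1$.
\end{proposition}
\begin{proof}
Assigning $e_r\mapsto r$, $h_{i,b}\mapsto i$, $z_{i,b}\mapsto b$ and
$f\mapsto c$ colors $H$ properly with $c+1$ colors. It remains to rule out a
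$c$-coloring $(P_{v,a})$ on $\cH\ne0$. Write $Q_{r,a}=P_{e_r,a}$.

\emph{Choice of a clique.} The operators $I-\sum_rQ_{r,a}$ are projections,
because the anchors form a clique. Their sum over $a$ is $cI-cI=0$, so each of
them is zero. By \ref{E:list} it follows that
\begin{equation}\label{eq:list}
 P_{v,a}=P_{v,a}\sum_{r\in L(v)}Q_{r,a}\qquad(v\in V(H),\ a\in[c]).
\end{equation}
Some $P_{f,a_0}$ is nonzero. By the adjoint of \eqref{eq:list}, there is
$i\in[p]$ with $Q_{i,a_0}P_{f,a_0}\ne0$. Fix a unit vector $\xi$ in the range
of this operator.

\emph{The identity.} Let $b\in\Gamma_i$, $h=h_{i,b}$ and $z=z_{i,b}$. By
\eqref{eq:list}, the operators
\[
 R_a=Q_{i,a}+Q_{b,a}-P_{h,a}
\]
are projections. They add up to $I+I-I=I$, so they are pairwise orthogonal.
Since $z\sim e_i$, $z\sim h$ and $h\sim f$,
\[
 P_{z,a}R_a=P_{z,a}Q_{b,a},\qquad
 R_{a_0}P_{f,a_0}=(Q_{i,a_0}+Q_{b,a_0})P_{f,a_0}.
\]
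For $a\ne a_0$, multiply these equations and use $Q_{b,a}Q_{b,a_0}=0$:
\begin{equation}\label{eq:key}
 P_{z,a}Q_{b,a}\,Q_{i,a_0}P_{f,a_0}=P_{z,a}R_aR_{a_0}P_{f,a_0}=0 .
\end{equation}
The left side also vanishes for $a=a_0$, because $e_b\sim e_i$. Thus
$P_{z,a}Q_{b,a}\xi=0$ for every $a$.

\emph{Counting.} Together with \eqref{eq:list}, this shows that
$P_{v,a}\xi=P_{v,a}\sum_{r\in\Lambda_i}Q_{r,a}\xi$ for every $v\in C_i$; the
vertices $z_{i,b}$ with $b\in\cO_i$ have list $\Lambda_i$ to begin with. For
fixed $a$, the projections $P_{v,a}$ with $v\in C_i$ are pairwise orthogonal,
and Bessel's inequality gives
\[
 \sum_{v\in C_i}\|P_{v,a}\xi\|^2
 \le\Bigl\|\sum_{r\in\Lambda_i}Q_{r,a}\xi\Bigr\|^2
 =\sum_{r\in\Lambda_i}\|Q_{r,a}\xi\|^2 .
\]
Summing over $a$ yields $|C_i|\le|\Lambda_i|$, that is, $2t+1\le2t$. This is a
contradiction.
\end{proof}

\section{The product coloring}\label{sec:product}

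The coloring below is Zhu's \cite[Section~3]{Zhu}. The only new case in its
verification arises because $\Gamma_i$ may meet $[p]$.

\begin{proposition}\label{prop:product}
$\chi(F[K_t]\times H)\le c$.
\end{proposition}
\begin{proof}
For $x=(v,j)$ and $y\in V(H)$ we define a color $\psi_y(x)\in L(y)$. Put
$\psi_{e_r}(x)=r$ and $\psi_f(x)=v$. For the vertices with first index $i$, the
color depends on the \emph{level} $d=\min\{\dist_F(i,v),3\}$:
\begin{center}
\begin{tabular}{lcccc}
\toprule
$d$&0&1&2&3\\
\midrule
$\psi_{h_{i,b}}(x)$&$b$&$b$&$i$&$i$\\
$\psi_{z_{i,b}}(x)$&$\alpha_i(j)$&$\beta_i(j)$&$\alpha_i(j)$&$b$\\
\bottomrule
\end{tabular}
\end{center}
Let $x=(v,j)$ and $x'=(v',j')$ be adjacent, with levels $d$ and $d'$. Then
$|d-d'|\le1$. If $d=d'\le2$, then $v=v'$ and $j\ne j'$, since an edge $vv'$
would give a closed walk of length $2d+1$ through $i$. We check that
$\psi_y(x)\ne\psi_{y'}(x')$ for each edge $yy'$ of $H$.

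\ref{E:list} The two lists are disjoint.

\ref{E:fh} Equality requires $v\in\{i,b\}$. If $v=i$, then $d'\le1$ and
$\psi_{h_{i,b}}(x')=b$. If $v=b$, then $d=3$ by the choice of $\Gamma_i$, so
$d'\ge2$ and $\psi_{h_{i,b}}(x')=i$. In both cases this value differs from
$\psi_f(x)=v$.

\ref{E:hz} The lists share only $b$. The vertex $h_{i,b}$ uses it on levels $0$
and $1$, and $z_{i,b}$ uses it only on level $3$.

\ref{E:clique} Let $y=z_{i,b}$ and $y'=z_{i,b'}$ with $b\ne b'$. Even levels
receive colors in $\cE_i$ and odd levels receive colors in $\cO_i\cup\Gamma_i$,
which settles the case $d\ne d'$. If $d=d'\le2$, the colors differ because
$j\ne j'$. If $d=d'=3$, they are $b$ and $b'$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The three assertions are Proposition~\ref{prop:product}, Lemma~\ref{lem:psd}
and Proposition~\ref{prop:H}, in this order.
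\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $p=1024\le c$ and $3t+2\le c$. A ball of radius two in $F$ has at most
$1+22+22\cdot21=485$ vertices, while $c-t-1>2c/3-1>485$. So \eqref{eq:room}
holds. By Lemma~\ref{lem:base}, $F$ has no closed walk of length three or five,
and $M=A+10I$ is positive semidefinite. This matrix is supported on $F$, and
$\su(M)/\tr M=32/10$. Lemma~\ref{lem:psd} gives
\[
 \cstar(G)\ge\frac{16t}5\ge\frac{16(c-4)}{15}>c ,
\]
where the last step uses $c>64$. In particular $t\su(M)>c\tr M$, and
Theorem~\ref{thm:general} supplies the rest of (a) and (b). Finally, if
$\cstar\le\pi\le\chi$, then $\pi(G\times H)\le c$, $\pi(G)\ge c+1$ and
$\pi(H)=c+1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Zeiss asks for the least $c$ such that
$\cq(G\times H)\le c<\min\{\cq(G),\cq(H)\}$ for some graphs $G,H$
\cite[Question~16]{Zeiss}. His certified examples show that it is at most
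$1184$ \cite[Corollary~18]{Zeiss}. Theorem~\ref{thm:main} lowers this bound to
$1024$, although his examples have somewhat fewer vertices than ours. The value
$1024$ comes only from the condition $c\ge p$, under which $\psi_f$ gives each
vertex of $F$ its own label. Further progress by this method would need a
smaller base graph or a replacement for the vertex $f$.

Unlike the proof in \cite{Zeiss}, the present one has not been formalized in a
proof assistant.

\end{document}
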